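\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Real}{Re}
\newcommand{\St}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KP}{\mathcal{K}}

\begin{document}

\title[The stability problem for complex interpolation]{The stability problem for the differential process of complex interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For couples of superreflexive K\"othe spaces, a derivation of complex interpolation which is bounded, or trivial, at one parameter is so at every parameter \cite{Kalton,CCFG}. We settle the corresponding problem for arbitrary Banach couples. Boundedness is always stable. Triviality is not even locally stable: for uniformly convex couples it may hold at exactly one parameter, or exactly on any prescribed open set. The proof uses optimal functions to realize every finite-dimensional interpolation family inside the scale of a couple.
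\end{abstract}

\maketitle

\section{Introduction}

Rochberg and Weiss \cite{RW} attached to each space $X_\theta$ of a complex interpolation scale a nonlinear map $\Omega_\theta$, its derivation. This map governs commutator estimates and defines an exact sequence $0\to X_\theta\to dX_\theta\to X_\theta\to0$. It is called trivial when the sequence splits. For lattices, one parameter controls the whole scale:

\begin{theorem}[Kalton \cite{Kalton}; Castillo, Corr\^ea, Ferenczi and Gonz\'alez \cite{CCFG}]\label{thm:Kothe}
Let $(X_0,X_1)$ be a couple of superreflexive K\"othe function spaces on the same measure space, and let $0<\theta<1$. If $\Omega_\theta$ is bounded, then $X_0=X_1$ with equivalent norms. If $\Omega_\theta$ is trivial, then $X_1$ is a weighted version of $X_0$ up to equivalence of norms, so that $\Omega_\eta$ is trivial for every $\eta$.
\end{theorem}

The \emph{stability problem} asks what remains of this for arbitrary couples. If $\Omega_\theta$ is bounded, or trivial, must the same hold for all parameters (global stability), or at least for those close to $\theta$ (local stability)?

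Cwikel, Jawerth, Milman and Rochberg \cite{CJMR} obtained bounded stability for the real $(\theta,1)$-method. For the complex method the problem is studied in \cite{CCFG}. There stability is proved for families of three K\"othe spaces distributed on arcs and disproved for families of four. For general couples that paper has isometric results and some local results under additional hypotheses. To our knowledge both questions have remained open for general couples. They have opposite answers.

\begin{theorem}\label{thm:A}
Let $(X_0,X_1)$ be any compatible couple. If $\Omega_\theta$ is bounded for one $\theta\in(0,1)$, then $X_0\cap X_1$ is closed in $X_0+X_1$ and every $\Omega_\eta$ is bounded. If moreover the couple is regular, then $X_0=X_1$ with equivalent norms.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $I\subset(0,1)$ be an interval, possibly a single point, and let $U\subset(0,1)$ be open. There is a regular couple of separable uniformly convex spaces such that
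\[
\{\theta\in(0,1):\Omega_\theta\text{ is trivial}\}=I\cap U .
\]
\end{theorem}

Thus a scale may split at $1/2$ and nowhere else, or everywhere except at $1/2$.

Our starting point is Corr\^ea's treatment \cite{Correa} of Daher's theorem \cite{Daher} on uniform homeomorphisms between spheres. We take two ideas from it. One is to let the parameter run through the whole strip, since the spaces may vary along vertical lines. The other is that a representing function of minimal norm has constant norm on the strip, as one sees by pairing it with a dual function.

We build a couple whose space at $\theta$ is the direct integral of a given family along the line $\Real z=\theta$. Because optimal functions have constant norm, they can be glued along that line, and this identifies both the norm and the derivation of the couple. It then remains to find families which are well behaved on some vertical lines and badly behaved on others.

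The spaces of the couple are defined by weighting Fourier transforms, as in the discrete framework of Lindemulder and Lorist \cite{LL}. They are compared through an analytic family of operators, in the manner of Stein \cite{Stein}. Theorem \ref{thm:A} is independent of this construction. Its proof is a short argument with the $K$- and $J$-functionals, of the kind found in \cite{JNP,CJMR}.

In the last section we give one more application. Pisier's characterization of subquotients of $\theta$-Hilbertian spaces \cite{Pisier}, which is formulated with families, also holds with couples.

\section{The differential process}

All spaces are complex, and our general reference is \cite{BL}. A couple is \emph{regular} if $X_0\cap X_1$ is dense in $X_0$ and in $X_1$. Let $\St=\{z:0<\Real z<1\}$, and let $\omega_w$ be harmonic measure on $\partial\St$ at $w\in\St$. For $0<\theta<1$ fix a conformal map $\psi_\theta:\St\to\D$ with $\psi_\theta(\theta)=0$. Put $\psi_{\theta+i\tau}(z)=\psi_\theta(z-i\tau)$ and $\kappa_\theta=|\psi_\theta'(\theta)|$.

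The Calder\'on space $\F=\F(X_0,X_1)$ consists of the bounded continuous functions $F:\overline\St\to X_0+X_1$, analytic in $\St$, for which $t\mapsto F(j+it)$ is bounded and continuous into $X_j$, $j=0,1$. Its norm is $\|F\|=\sup_{j,t}\|F(j+it)\|_{X_j}$. The space $X_\theta=[X_0,X_1]_\theta=\{F(\theta):F\in\F\}$ has the quotient norm $\|\cdot\|_\theta$. We shall use that complex interpolation commutes isometrically with $\ell_2$-sums \cite[1.18.1]{Triebel}.

Choose $F_x\in\F$, homogeneously in $x\in X_\theta$, with $F_x(\theta)=x$ and $\|F_x\|\le2\|x\|_\theta$. The \emph{derivation} is the map $\Omega_\theta x=F_x'(\theta)\in X_0+X_1$.

\begin{definition}
The derivation is \emph{bounded} if it takes values in $X_\theta$ and $\|\Omega_\theta x\|_\theta\le C\|x\|_\theta$ for some $C$. It is \emph{trivial} if $\Omega_\theta-L$ is bounded in this sense for some linear map $L:X_\theta\to X_0+X_1$.
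\end{definition}

If $F(\theta)=0$, then division by $\psi_\theta$ gives $\|F'(\theta)\|_\theta\le\kappa_\theta\|F\|$. Apply this to $F-F_{F(\theta)}$. We see that $\Omega_\theta$ is trivial if and only if there are a linear map $L$ and a constant $C$ such that
\begin{equation}\label{eq:trivial}
\|F'(\theta)-LF(\theta)\|_\theta\le C\|F\|\qquad(F\in\F).
\end{equation}
It is bounded if and only if one can take $L=0$. In particular, neither property depends on the choice of the functions $F_x$.

\section{Optimal representations}

By a \emph{family} we mean a finite-dimensional Hilbert space $(V,|\cdot|)$ with norms $\|\cdot\|_\zeta$, depending measurably on $\zeta\in\partial\St$, such that $A^{-1}|v|\le\|v\|_\zeta\le A|v|$ for some constant $A$. Let $H^2(\St;V)$ be the Hardy space of the disc, transferred to $\St$ by any of the maps $\psi_w$. For $w\in\St$ set
\[
\|G\|_{(w)}^2=\int_{\partial\St}\|G(\zeta)\|_\zeta^2\,d\omega_w(\zeta),\qquad
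\|v\|_w=\inf\{\|G\|_{(w)}:G(w)=v\},
\]
where $G\in H^2(\St;V)$. Write $V_w=(V,\|\cdot\|_w)$. These norms again lie between $A^{-1}|\cdot|$ and $A|\cdot|$.

The dual boundary norms form a family on $V^*$, whose interpolated norms we denote by $\|\cdot\|_w^*$. All pairings are bilinear. The mean value property of $\langle G,G^*\rangle\in H^1$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:pair}
|\langle v,v^*\rangle|\le\|v\|_w\|v^*\|_w^* .
\end{equation}

The next result goes back to Coifman, Cwikel, Rochberg, Sagher and Weiss \cite{CCRSW}. We include a proof along the lines of \cite{Daher,Correa}.

\begin{theorem}\label{thm:optimal}
Given $w\in\St$ and $v\in V$, there is a bounded analytic $G:\St\to V$ with $G(w)=v$ such that $\|G(z)\|_z=\|v\|_w$ for every $z\in\St$ and for almost every $z\in\partial\St$.
\end{theorem}

\begin{proof}
Assume $\|v\|_w=1$. By reflexivity the infimum defining $\|v\|_w$ is attained at some $G$. The Hahn--Banach theorem gives a function $G^*:\partial\St\to V^*$ with
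\[
\int(\|G^*(\zeta)\|_\zeta^*)^2\,d\omega_w=1=\int\langle G,G^*\rangle\,d\omega_w
\]
which annihilates $\psi_wH^2(\St;V)$. The last condition says that $G^*\in H^2(\St;V^*)$. Hence $h=\langle G,G^*\rangle$ belongs to $H^1$.

We have equality in the Cauchy--Schwarz inequality. So, almost everywhere on the boundary,
\[
h(\zeta)=\|G(\zeta)\|_\zeta^2=(\|G^*(\zeta)\|^*_\zeta)^2 .
\]
An $H^1$ function with real boundary values is constant. Thus $h\equiv1$, and both boundary norms equal $1$ almost everywhere. It follows that $G$ is bounded and that $\|G(z)\|_z\le1$ and $\|G^*(z)\|_z^*\le1$ in $\St$. Since $h(z)=1$, \eqref{eq:pair} forces $\|G(z)\|_z=1$.
\end{proof}

We call such a $G$ \emph{optimal}. Choose one, $\Gamma_w(v)$, homogeneously in $v$. It satisfies $|\Gamma_w(v)|\le A^2|v|$. Hence, for $w$ and $w'$ on the line $\Real z=\theta$, Cauchy's estimates give
\begin{equation}\label{eq:cont}
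|\Gamma_w(v)(w')-v|\le C_{A,\theta}\,|w-w'|\,|v| .
\end{equation}
As $\|\Gamma_w(v)(w')\|_{w'}=\|v\|_w$, the norms $\|\cdot\|_w$ vary continuously along that line.

\begin{definition}
The derivation of the family at $w$ is $\Omega^V_wv=\Gamma_w(v)'(w)$. Its distance to the linear maps $L:V\to V$ is
\[
d_V(w)=\inf_L\ \sup_{\|v\|_w=1}\|\Omega^V_wv-Lv\|_w .
\]
\end{definition}

\begin{lemma}\label{lem:near}
If $G\in H^2(\St;V)$ and $\Real w=\theta$, then
\[
\|G'(w)-\Omega^V_wG(w)\|_w\le2\kappa_\theta\|G\|_{(w)} .
\]
\end{lemma}

\begin{proof}
The function $H=(G-\Gamma_w(G(w)))/\psi_w$ belongs to $H^2(\St;V)$, and $\|H\|_{(w)}\le2\|G\|_{(w)}$. The vector to be estimated is $\psi_w'(w)H(w)$.
\end{proof}

\section{From families to couples}

Fix a family $V$ and write $L^2=L^2(\R;V)$. For $z\in\overline\St$ define an equivalent norm on $L^2$ by
\[
\|f\|_{[z]}^2=\int_\R\|f(\tau)\|^2_{z+i\tau}\,d\tau .
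\]
If $u:\R\to V$ and $e^{z\xi}u(\xi)\in L^2$, let
\[
(T_zu)(\tau)=\frac1{\sqrt{2\pi}}\int_\R e^{(z+i\tau)\xi}u(\xi)\,d\xi,
\]
in the sense of Plancherel's theorem.

\begin{definition}
The \emph{couple associated to $V$} is $(Z_0,Z_1)$, where
\[
Z_j=\{u:e^{j\xi}u\in L^2\},\qquad\|u\|_{Z_j}=\|T_ju\|_{[j]} .
\]
\end{definition}

It is regular, since compactly supported functions are dense in both spaces. The reason for the definition is that $T_{j+it}u$ is a translate of $T_ju$. Consequently
\begin{equation}\label{eq:translation}
\|u\|_{Z_j}=\|T_\zeta u\|_{[\zeta]}\qquad\text{whenever }\Real\zeta=j .
\end{equation}
So the single norm of $Z_j$ records all the boundary norms on the line $\Real\zeta=j$.

Let $\mathcal A$ be the space of bounded continuous functions $\overline\St\to L^2$ which are analytic in $\St$.

\begin{lemma}\label{lem:calderon}
The formula $\Phi(z)=T_zF(z)$ defines a bijection $F\mapsto\Phi$ from $\F(Z_0,Z_1)$ onto $\mathcal A$. Moreover $\|F(\zeta)\|_{Z_j}=\|\Phi(\zeta)\|_{[\zeta]}$ when $\Real\zeta=j$, and
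\begin{equation}\label{eq:derivative}
\Phi'(\theta)=T_\theta\big(F'(\theta)+\xi F(\theta)\big).
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem it suffices to consider $\Psi(z)=e^{z\xi}F(z)$. Let $P_R$ be multiplication by the indicator of $[-R,R]$.

If $F\in\F$, then $P_R\Psi\in\mathcal A$, and $\Psi$ is bounded and continuous from $\partial\St$ into $L^2$. Each $P_R\Psi$ is the Poisson integral of its boundary values. By dominated convergence, $P_R\Psi$ converges boundedly and pointwise to the Poisson integral of $\Psi|_{\partial\St}$. The limit belongs to $\mathcal A$ and equals $\Psi$.

Conversely, $Z_0+Z_1$ is the space $\{u:\min(1,e^\xi)u\in L^2\}$, up to equivalence of norms. The multipliers $e^{-z\xi}\min(1,e^\xi)$ have modulus at most $1$. As operators on $L^2$ they are strongly continuous on $\overline\St$ and analytic in $\St$. Together with the strong continuity of $e^{-it\xi}$, this shows that $e^{-z\xi}\Psi(z)$ is in $\F$ for every $\Psi\in\mathcal A$.

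The norm identity is \eqref{eq:translation}. Differentiating $P_R\Psi$ gives \eqref{eq:derivative}.
\end{proof}

From now on $F$ and $\Phi$ always correspond in this way. We shall pass between $\mathcal A$ and $H^2(\St;V)$ by two operations.

\emph{Slicing.} Given $\Phi\in\mathcal A$, expand $\Phi=\sum_{k\ge0}\psi_\theta^kf_k$ with $\sum\|f_k\|_{L^2}^2<\infty$. For almost every $\tau$, the function $G_\tau=\sum_k\psi_{\theta+i\tau}^kf_k(\tau)$ belongs to $H^2(\St;V)$ and satisfies
\[
G_\tau(\theta+i\tau)=\Phi(\theta)(\tau),\qquad G_\tau'(\theta+i\tau)=\Phi'(\theta)(\tau).
\]
Also $G_\tau(\zeta+i\tau)=\Phi(\zeta)(\tau)$ for almost every $(\zeta,\tau)\in\partial\St\times\R$. By Fubini's theorem,
\begin{equation}\label{eq:slice}
\int_\R\|G_\tau\|_{(\theta+i\tau)}^2\,d\tau=\int_{\partial\St}\|F(\zeta)\|^2_{Z_{\Real\zeta}}\,d\omega_\theta(\zeta).
\end{equation}

\emph{Gluing.} Let $I_1,\dots,I_N$ be disjoint bounded intervals, let $\tau_k\in I_k$, and let $v_k\in V$. Put
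\begin{equation}\label{eq:glue}
\Phi(z)(\tau)=\sum_k1_{I_k}(\tau)\,\Gamma_{\theta+i\tau_k}(v_k)(z+i\tau).
\end{equation}
A bounded analytic function converges to its boundary values locally in $L^2$, and translation is continuous in $L^2$. Hence $\Phi\in\mathcal A$. By Theorem \ref{thm:optimal}, the quantity
\begin{equation}\label{eq:constant}
\|\Phi(z)\|_{[z]}^2=\sum_k|I_k|\,\|v_k\|^2_{\theta+i\tau_k}
\end{equation}
does not depend on $z\in\overline\St$.

\begin{theorem}\label{thm:space}
For $0<\theta<1$, the map $T_\theta$ is an isometry from $[Z_0,Z_1]_\theta$ onto $(L^2,\|\cdot\|_{[\theta]})$.
\end{theorem}

\begin{proof}
By \eqref{eq:slice} we have $\|\Phi(\theta)\|_{[\theta]}\le\|F\|$, so $T_\theta$ is a contraction. Taking $\Phi$ constant shows that it is an isomorphism onto $L^2$.

Let $f=\sum1_{I_k}v_k$ be a step function and define $\Phi$ by \eqref{eq:glue}. By \eqref{eq:constant},
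\[
\|T_\theta^{-1}\Phi(\theta)\|_\theta\le\|F\|=\|\Phi(\theta)\|_{[\theta]} .
\]
If we subdivide the intervals so that their lengths tend to zero, then $\Phi(\theta)\to f$ in $L^2$ by \eqref{eq:cont}. Thus $\|T_\theta^{-1}f\|_\theta\le\|f\|_{[\theta]}$. Step functions are dense, so the proof is complete.
\end{proof}

The derivation can be read off from the family as well.

\begin{theorem}\label{thm:transfer}
Let $(V^m)$ be countably many families, with associated couples $(Z_0^m,Z_1^m)$, and let $X_j=(\bigoplus_mZ_j^m)_{\ell_2}$. The derivation $\Omega_\theta$ of $(X_0,X_1)$ is trivial if and only if
\[
\sup_m\ \sup_{\tau\in\R}\ d_{V^m}(\theta+i\tau)<\infty .
\]
\end{theorem}

\begin{proof}
Suppose that the supremum $D$ is finite, and put $C=D+2\kappa_\theta+2$. Fix $m$ and write $V=V^m$. By Lemma \ref{lem:near}, for each $w=\theta+i\tau$ there is a linear map $L_\tau:V\to V$ such that
\begin{equation}\label{eq:fibre}
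\|G'(w)-L_\tau G(w)\|_w\le C\|G\|_{(w)}\qquad(G\in H^2(\St;V)),
\end{equation}
even with $C-1$ in place of $C$.

The maps $G\mapsto G(w)$ and $G\mapsto G'(w)$ depend continuously on $w$ in operator norm. The norms $\|\cdot\|_w$ vary continuously with $\tau$, and so do the norms $\|\cdot\|_{(w)}$, by Harnack's inequality. Hence the same linear map satisfies \eqref{eq:fibre} for all nearby $\tau$. We may therefore take $\tau\mapsto L_\tau$ piecewise constant.

Let $(Mf)(\tau)=L_\tau f(\tau)$. Apply \eqref{eq:fibre} to the slices of $\Phi\in\mathcal A$ and use \eqref{eq:slice}:
\[
\|\Phi'(\theta)-M\Phi(\theta)\|_{[\theta]}^2\le C^2\int\|F(\zeta)\|^2_{Z^m_{\Real\zeta}}\,d\omega_\theta(\zeta).
\]
In particular $M$ maps $L^2$ into $L^2$. Set $L^mu=T_\theta^{-1}MT_\theta u-\xi u$. By \eqref{eq:derivative} and Theorem \ref{thm:space}, the left-hand side above is $\|F'(\theta)-L^mF(\theta)\|_\theta^2$.

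Now take $F\in\F(X_0,X_1)$ and add these inequalities over its coordinates. We obtain \eqref{eq:trivial} for $L=\bigoplus L^m$. This map takes values in $X_0+X_1$, because both $F'(\theta)$ and $F'(\theta)-LF(\theta)$ lie there.

Conversely, assume \eqref{eq:trivial}. Fix $m$, and let $L^m$ be the compression of $L$ to the $m$th summand. By \eqref{eq:derivative}, the linear map $M=T_\theta(L^m+\xi)T_\theta^{-1}$ sends $L^2$ into $L^2$ and satisfies
\begin{equation}\label{eq:M}
\|\Phi'(\theta)-M\Phi(\theta)\|_{[\theta]}\le C\|F\|\qquad(\Phi\in\mathcal A).
\end{equation}
Taking $\Phi$ constant shows that $M$ is bounded.

Fix $w=\theta+i\tau_0$. Let $\varphi_\varepsilon=\varepsilon^{-1/2}1_{[\tau_0,\tau_0+\varepsilon]}$, and define
\[
L_\varepsilon v=\int_\R\varphi_\varepsilon(\tau)\,M(\varphi_\varepsilon v)(\tau)\,d\tau\qquad(v\in V).
\]
These linear maps are uniformly bounded, so they converge to some $L_0$ along a sequence $\varepsilon\to0$.

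Let $\|v\|_w=1$ and take $\Phi(z)(\tau)=\varphi_\varepsilon(\tau)\Gamma_w(v)(z+i\tau)$. Then $\|F\|=1$ by \eqref{eq:constant}. As $\varepsilon\to0$, both $\Phi(\theta)-\varphi_\varepsilon v$ and $\Phi'(\theta)-\varphi_\varepsilon\Omega^V_wv$ tend to zero in $L^2$. So \eqref{eq:M} gives
\[
\|\varphi_\varepsilon\Omega_w^Vv-M(\varphi_\varepsilon v)\|_{[\theta]}\le C+o(1).
\]
Integrate against $\varphi_\varepsilon$, using the Cauchy--Schwarz inequality and the continuity of the norms at $w$. This yields $\|\Omega^V_wv-L_\varepsilon v\|_w\le C+o(1)$. Hence $\|\Omega_w^Vv-L_0v\|_w\le C$, and $d_V(w)\le C$.
\end{proof}

\section{The stability problem}

\subsection{Bounded derivations}
Recall the functionals
\begin{align*}
K(t,x)&=\inf\{\|a\|_{X_0}+t\|b\|_{X_1}:x=a+b\},\\
J(t,x)&=\max(\|x\|_{X_0},t\|x\|_{X_1}).
\end{align*}
The three lines theorem gives $K(t,x)\le t^\theta\|x\|_\theta$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
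Assume \eqref{eq:trivial} with $L=0$, and let $\Delta=X_0\cap X_1$. For $u\in\Delta$, the function $F(z)=t^{z-\theta}u$ has norm $t^{-\theta}J(t,u)$, and $F'(\theta)=(\log t)u$. Therefore
\begin{equation}\label{eq:KJ}
|\log t|\,K(t,u)\le C\,J(t,u)\qquad(u\in\Delta,\ t>0).
\end{equation}

Let $x\in\Delta$ and put $N=\sup_tt^{-1/2}K(t,x)$, which is finite. Given $t>0$ and $R\ge1$, choose decompositions $x=a+b=a'+b'$ which attain $K(t/R,x)$ and $K(tR,x)$, respectively, within a factor $2$. The vector $u=a'-a=b-b'$ lies in $\Delta$, and $x-u=a+b'$. Hence
\begin{equation}\label{eq:three}
K(t,x-u)\le4R^{-1/2}t^{1/2}N,\qquad J(t,u)\le4R^{1/2}t^{1/2}N .
\end{equation}
Take $R=256$ and apply \eqref{eq:KJ} to $u$. For $t\ne1$ we get
\[
t^{-1/2}K(t,x)\le\Big(\frac14+\frac{64C}{|\log t|}\Big)N .
\]
So the range $|\log t|\ge256C$ contributes at most $N/2$ to the supremum defining $N$. It follows that $N\le B\,K(1,x)$, where $B=e^{128C}$.

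Now use \eqref{eq:three} with $t=1$ and $R=64B^2$. It gives $u\in\Delta$ with
\[
K(1,x-u)\le\tfrac12K(1,x),\qquad J(1,u)\le32B^2K(1,x).
\]
Repeat this with $x-u$ in place of $x$, and so on. Summing the resulting series gives $J(1,x)\le64B^2K(1,x)$. Thus $\Delta$ is closed in $X_0+X_1$.

Since $\Delta$ is dense in $X_\eta$ \cite[Theorem 4.2.2]{BL}, we have $X_\eta=\Delta$ with equivalent norms. Every $x\in X_\eta$ is then represented by a constant function of norm $O(\|x\|_\eta)$, so $\Omega_\eta$ is bounded. If the couple is regular, then $X_0=\Delta=X_1$.
\end{proof}

\subsection{Families of $\ell_p^n$ spaces}
On $\C^n$ consider the Kalton--Peck maps \cite{KP}
\[
\KP_pv=\Big(v_k\log\frac{|v_k|^p}{\|v\|_p^p}\Big)_{k\le n},\qquad 0\log0=0 .
\]
The following estimates are standard.

\begin{lemma}\label{lem:KP}
Let $3/2\le p\le3$ and $n\ge8$. Then $\|\KP_pv\|_p\le2(\log n)\|v\|_p$. If $L$ is linear and $\|\KP_pv-Lv\|_p\le\delta\|v\|_p$ for all $v$, then $\delta\ge\frac12\log n$.
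\end{lemma}

\begin{proof}
Let $\|v\|_p=1$. Let $S$ be the random variable which takes the value $-\log|v_k|^p$ with probability $|v_k|^p$. Then $\mathbb P(S>\log n+t)\le e^{-t}$, and so
\[
\|\KP_pv\|_p=(\mathbb ES^p)^{1/p}\le\log n+6^{1/3}\le2\log n .
\]

For the second claim, $\KP_pe_k=0$ gives $|\operatorname{tr}L|\le\delta n$. For $\epsilon\in\{\pm1\}^n$ we have $\KP_p\epsilon=-(\log n)\epsilon$, whence $|n\log n+\langle L\epsilon,\epsilon\rangle|\le\delta n$. Averaging over $\epsilon$ gives $|n\log n+\operatorname{tr}L|\le\delta n$. Together these imply $\log n\le2\delta$.
\end{proof}

Let $a$ be analytic near $\overline\St$, with $|a|\le1/6$ on $\overline\St$. Define $p(z)\in[3/2,3]$ by $1/p(z)=1/2+\Real a(z)$. Let $V(a,n)$ be $\C^n$ with the boundary norms $\|\cdot\|_{p(\zeta)}$.

\begin{lemma}\label{lem:lp}
For $V=V(a,n)$ and $n\ge8$ we have $V_w=\ell^n_{p(w)}$. For a suitable choice of optimal functions,
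\[
\tfrac12|a'(w)|\log n\le d_V(w)\le2|a'(w)|\log n .
\]
\end{lemma}

\begin{proof}
For $\|v\|_{p(w)}=1$ let $G(z)_k=v_k|v_k|^{p(w)(a(z)-a(w))}$, with value $0$ if $v_k=0$. Then $G(w)=v$ and $\|G(z)\|_{p(z)}=1$ for all $z$. So $\|\cdot\|_w\le\|\cdot\|_{p(w)}$. The same argument applies to the dual family $V(-a,n)$, and \eqref{eq:pair} gives the reverse inequality. Hence $G$ is optimal, and we may take $\Omega_w^V=a'(w)\KP_{p(w)}$. Now apply Lemma \ref{lem:KP}.
\end{proof}

\subsection{Families of twisted Hilbert spaces}
In this subsection $|\cdot|$ is the Euclidean norm, $\KP=\KP_2$, and implicit constants are absolute. The Kalton--Peck space has a norm equivalent to $|y-\KP x|+|x|$ \cite{KP}. It is superreflexive \cite{ELP}, so we may take this norm, $\|(y,x)\|_{\mathrm{KP}}$, to be uniformly convex. We restrict it to $\C^n\oplus\C^n$.

For $0<s<1$ let $g(z)=(e^z-e^s)/6$, so that $|g|\le1$ on $\overline\St$. Let $W(s,n)$ be $\C^n\oplus\C^n$ with the boundary norms
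\[
\|(y,x)\|_\zeta^2=\min_{u\in\C^n}\big(\|(u,x)\|_{\mathrm{KP}}^2+|y-g(\zeta)u|^2\big).
\]
These spaces are quotients of subspaces of one fixed uniformly convex space. They therefore have a common modulus of convexity.

\begin{lemma}\label{lem:twisted}
Let $W=W(s,n)$, $n\ge8$ and $0<\theta<1$.
\begin{enumerate}
\item If $\theta\ne s$, then $d_W(\theta+i\tau)\lesssim\kappa_\theta+|\theta-s|^{-1}$ for all $\tau$.
\item If $|\theta-s|\le1/\log n$, then $d_W(\theta)+\kappa_\theta\gtrsim\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N_z(y,x)=|y-g(z)\KP x|+|x|$. On the boundary $\|\cdot\|_\zeta\asymp N_\zeta$. One inequality follows by taking $u=\KP x$, and the other from
\[
|y-g\KP x|\le|y-gu|+|u-\KP x| .
\]
We claim that also $\|\cdot\|_w\asymp N_w$ for $w\in\St$. The function
\begin{equation}\label{eq:G}
G(z)=\big(y+(g(z)-g(w))\KP x,\ x\big)
\end{equation}
satisfies $G(w)=(y,x)$ and $N_z(G(z))=N_w(y,x)$ for all $z$. So $\|\cdot\|_w\lesssim N_w$.

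For the converse, fix a unit vector $y^*$. Extend the functional $(y,0)\mapsto\langle y,y^*\rangle$ by the Hahn--Banach theorem, with respect to $\|\cdot\|_{\mathrm{KP}}$, and evaluate the extension at $(\KP x,x)$. We obtain $x^*$ such that
\[
|\langle\KP x,y^*\rangle+\langle x,x^*\rangle|\lesssim|x|\qquad(x\in\C^n).
\]
Thus $\langle y,y^*\rangle+g(z)\langle x,x^*\rangle$ differs from $\langle y-g(z)\KP x,y^*\rangle$ by $O(|x|)$.

Let $H=(Y,X)\in H^2(\St;W)$. The analytic functions $X$ and $\langle Y,y^*\rangle+g\langle X,x^*\rangle$ are $O(\|H(\zeta)\|_\zeta)$ on the boundary. So they are $O(\|H\|_{(w)})$ at $w$. Taking the supremum over $y^*$ gives $N_w(H(w))\lesssim\|H\|_{(w)}$, which proves the claim.

Lemma \ref{lem:near}, applied to \eqref{eq:G}, now shows that for $\Real w=\theta$,
\begin{equation}\label{eq:OmegaW}
\|\Omega_w^W(y,x)-(g'(w)\KP x,0)\|_w\lesssim\kappa_\theta\|(y,x)\|_w .
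\end{equation}

For (1), take $L(y,x)=(g'(w)y/g(w),0)$. Then
\[
N_w\big((g'(w)\KP x,0)-L(y,x)\big)\le\Big|\frac{g'(w)}{g(w)}\Big|\,N_w(y,x),
\]
and $|g'(w)/g(w)|\le e/|\theta-s|$.

For (2), Lemma \ref{lem:KP} gives $|g(\theta)\KP x|\le|x|$. Hence $\|(y,x)\|_\theta\asymp|y|+|x|$. Suppose that a linear map $L$ is within distance $\delta$ of $\Omega_\theta^W$, and let $L_1x$ be the first component of $L(0,x)$. By \eqref{eq:OmegaW},
\[
|g'(\theta)\KP x-L_1x|\lesssim(\delta+\kappa_\theta)|x| .
\]
Since $g'(\theta)\ge1/6$, Lemma \ref{lem:KP} gives $\delta+\kappa_\theta\gtrsim\log n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $\alpha\le\beta$ be the endpoints of $I$. We apply Theorem \ref{thm:transfer} to the union of three countable collections of families.

The first consists of the families $V(a_m,n_m)$, $m\ge1$, where
\[
a_m(z)=\tfrac16e^{m(z-1)},\qquad n_m=\big\lceil8\exp(m^{-c}e^{m(1-\beta)})\big\rceil .
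\]
Here $c=1$ if $\beta\in I$, and $c=0$ otherwise. For fixed $\theta\in(0,1)$, uniformly in $\tau$,
\[
|a_m'(\theta+i\tau)|\log n_m=\tfrac16m^{1-c}e^{m(\theta-\beta)}+o(1)\qquad(m\to\infty).
\]
By Lemma \ref{lem:lp}, the distances to the linear maps are uniformly bounded on the line $\Real z=\theta$ exactly when $\theta<\beta$ or $\theta=\beta\in I$.

The second collection is the mirror image of the first. It has $a_m(z)=\frac16e^{-mz}$ and $n_m=\lceil8\exp(m^{-c}e^{m\alpha})\rceil$, where now $c=1$ if $\alpha\in I$, and $c=0$ otherwise. Its distances are uniformly bounded exactly when $\theta>\alpha$ or $\theta=\alpha\in I$.

The third consists of the families $W(s,n)$, where $n\ge8$ and $s$ runs through a countable dense subset of $(0,1)\setminus U$. If $\theta\in U$, then $|\theta-s|$ is bounded below, and Lemma \ref{lem:twisted}(1) gives a uniform bound. If $\theta\notin U$, then for every $n$ some $s$ lies within $1/\log n$ of $\theta$. By Lemma \ref{lem:twisted}(2) there is no uniform bound.

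Thus $\Omega_\theta$ is trivial exactly when $\theta\in I\cap U$. The resulting couple is regular and its spaces are separable. Each $X_j$ is isometric to an $\ell_2$-sum of $L^2$-direct integrals of the boundary spaces. These have a common modulus of convexity, so $X_j$ is uniformly convex by Day's argument \cite{Day}. \qed

\section{Final remarks}

If $U=(0,1)$, only the families $V(a,n)$ occur. Then $X_0$ and $X_1$ are each isometric to a K\"othe function space, so Theorem \ref{thm:Kothe} really needs the two lattice structures to be the same. In this case $X_\theta$ is also isomorphic to a Hilbert space for $\theta\in I$, since $|a_m|\log n_m$ is then bounded on the line $\Real z=\theta$.

By Daher's theorem, the unit spheres of the spaces $X_\theta$ in any one of our scales are all uniformly homeomorphic, whether or not the derivations are trivial. We do not know whether the set of parameters with trivial derivation always has the form $I\cap U$.

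Theorem \ref{thm:space} has a consequence outside the stability problem. Call a space \emph{strictly $\theta$-Hilbertian} if it is $[X_0,X_1]_\theta$ with $X_1$ a Hilbert space. In \cite{Pisier}, Pisier works with a wider class. A finite-dimensional space is \emph{$\theta$-Euclidean} if it is the value at $0$ of an interpolation family on $\D$, in the sense of \cite{CCRSW}, whose boundary norms are Hilbertian on a set of normalized measure at least $\theta$. The bounds comparing the boundary norms with a fixed norm are only required to have integrable logarithms. A space is \emph{$\theta$-Hilbertian} if it is an ultraproduct of $\theta$-Euclidean spaces.

\begin{theorem}\label{thm:Pisier}
Let $0<\theta<1$. Every $\theta$-Hilbertian space is isometric to a quotient of an ultraproduct of strictly $\theta$-Hilbertian spaces.
\end{theorem}

\begin{proof}
By taking iterated ultraproducts, it suffices to show that a $\theta$-Euclidean space $V_0$ is, for every $\varepsilon>0$, $(1+\varepsilon)$-isomorphic to a quotient of a strictly $\theta$-Hilbertian space. Let $\lambda$ be normalized Lebesgue measure on $\partial\D$.

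If the boundary norms change by a factor at most $k(\zeta)\ge1$, then the norm at $0$ changes by a factor at most $\exp\int\log k\,d\lambda$, as one sees by multiplying by an outer function. So we may replace the norms by a fixed Hilbertian norm on a set of small measure. We may thus assume that they are uniformly equivalent, and Hilbertian on a finite union $E$ of arcs with $\lambda(E)=\theta$.

We first replace $E$ by a single arc; the comparison between arcs and general sets is also considered in \cite{Pisier}. Let $\phi:\D\to\St$ be analytic, with $\phi(0)=\theta$ and $\Real\phi=1_E$ on the boundary. The function $e^{i\pi\phi}$ is rational, and $\psi_\theta$ is a M\"obius function of $e^{i\pi z}$. Hence $B=\psi_\theta\circ\phi$ is a finite Blaschke product with $B(0)=0$. Up to a finite set, $E$ is the preimage under $B$ of the arc $E'=\psi_\theta(1+i\R)$.

Let $\mathcal N=H^2\ominus BH^2$, which is finite-dimensional. For $|\gamma|=1$ let
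\[
\sigma_\gamma=\sum_{B(\zeta)=\gamma}|B'(\zeta)|^{-1}\delta_\zeta .
\]
We have $\int\sigma_\gamma\,d\lambda(\gamma)=\lambda$ by change of variables. By Clark's theorem \cite{Clark}, restriction from $\mathcal N$ to $L^2(\sigma_\gamma)$ is unitary. So the norms
\[
\|f\|_\gamma^2=\int\|f(\zeta)\|_\zeta^2\,d\sigma_\gamma(\zeta)
\]
on $Y=\mathcal N\otimes V$ are uniformly equivalent. They are Hilbertian for almost every $\gamma\in E'$.

Since $H^2=\bigoplus_{k\ge0}B^k\mathcal N$, the formula $G(\zeta)=H(B(\zeta))(\zeta)$ defines a bijection $H\mapsto G$ from $H^2(\D;Y)$ onto $H^2(\D;V)$. It satisfies
\[
\int\|G(\zeta)\|_\zeta^2\,d\lambda=\int\|H(\gamma)\|_\gamma^2\,d\lambda,\qquad G(0)=H(0)(0).
\]
Therefore $f\mapsto f(0)$ is a metric quotient map from the interpolated space $Y_0$ onto $V_0$.

Transfer the family $Y$ to $\St$ by $\psi_\theta$, so that $Y_0$ becomes the space at $\theta$. In the associated couple, $Z_1$ is a Hilbert space. By Theorem \ref{thm:space}, $[Z_0,Z_1]_\theta$ is the direct integral of the family along $\Real z=\theta$. Let $\varphi=\delta^{-1/2}1_{[0,\delta]}$. The map $f\mapsto\int\varphi f\,d\tau$ sends this direct integral onto the space at $\theta$, with right inverse $y\mapsto\varphi y$. By continuity of the norms, both maps have norm $1+o(1)$ as $\delta\to0$.
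\end{proof}

Let $\Delta_X(\varepsilon)$ be the supremum of the norms on $L_2(X)$ of the operators which are contractions on $L_1$ and $L_\infty$ and have norm at most $\varepsilon$ on $L_2$. Pisier \cite{Pisier} proved that $\Delta_X(\varepsilon)=O(\varepsilon^\alpha)$ for some $\alpha>0$ if and only if $X$ is isomorphic to a quotient of a subspace of an ultraproduct of $\theta$-Hilbertian spaces, for some $\theta>0$. For strictly $\theta$-Hilbertian spaces, interpolation gives $\Delta_X(\varepsilon)\le\varepsilon^\theta$, and this bound passes to ultraproducts, subspaces and quotients. Together with Theorem \ref{thm:Pisier}, this shows that families can be removed from the characterization.

\begin{corollary}
A Banach space $X$ satisfies $\Delta_X(\varepsilon)=O(\varepsilon^\alpha)$ for some $\alpha>0$ if and only if, for some $\theta\in(0,1)$, it is isomorphic to a quotient of a subspace of an ultraproduct of spaces $[X_0,X_1]_\theta$ with $X_1$ a Hilbert space.
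\end{corollary}

\end{document}
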